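# Regret and the Speed of Competition in Market Making

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the prices of $N$ competing market makers can remain from the competitive benchmark when each maker has swap regret at most $\varepsilon$ per round. In the two-sided game of Onger and Foscari, where only convergence was known, the answer is given by a differential equation. Up to constant factors, the worst-case error is the distance left by a zero-profit price adjustment after time $(1+O(1/N))\log(1/\varepsilon)$. We prove the upper bound for all $N\ge2$ and the lower bound for all $N\ge5$. At a nondegenerate equilibrium the error is polynomial in $\varepsilon$, with an exponent that tends to $1-\rho$ as $N$ grows, where $\rho$ measures the coupling between bid and ask. At $\rho=1$ polynomial rates break down: for an explicit analytic density with unique equilibrium prices, the error is $\Theta(1/\sqrt{\log(1/\varepsilon)})$ for every $N\ge5$. For one-sided Bertrand markets we find the exact maximal profit as a function of regret. The same argument gives the tight dependence of first-price auction revenue on regret and disproves a conjecture of Ipsen and Skoulakis.

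## 1 Introduction

In homogeneous Bertrand competition, every correlated equilibrium is competitive (Jann and Schottmüller, 2015). Learners without swap regret approach correlated equilibria, and Hartline, Long and Zhang (2024) have proposed auditing pricing algorithms by measuring this regret. Over a finite horizon, however, regret can only be certified to be small. An audit therefore needs a way to convert a bound on regret into a bound on prices.

Onger and Foscari (2026) studied the two-sided version of the problem, in which market makers post a bid and an ask to an informed trader. Under a regularity condition, they proved that two no-internal-regret makers approach the Nash price envelope as the horizon grows and the tick size then vanishes. Their proof is by compactness, and they leave the rate open.

We give upper and lower bounds that match in the exponent as the number of makers grows. They reveal an obstacle that one-sided markets do not have. Random bids make the cost of selling random, so the makers' own play exposes anyone who undercuts to a winner's curse. Adding competitors does not remove this effect.

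**Contributions.**

- **A Rate for Every Regular Market (Section 3.2):** We bound the pricing error of every $\varepsilon$-correlated equilibrium, for any number of makers and any tick size, including the continuous game.
- **A Matching Construction (Sections 3.3 and 3.4):** We construct approximate equilibria that attain this bound in large markets. The limiting exponent is $1-\rho$, which equals $8/9$ for a uniform asset value. For another regular distribution, certifying an error $\delta$ requires regret $\exp(-\Theta(1/\delta^2))$.
- **The Exact One-Sided Law (Section 4):** If monopoly profit is one, $N$ Bertrand competitors with regret $\varepsilon$ can earn $N(N\varepsilon/(N-1))^{1-1/N}-N\varepsilon$ and no more. In a first-price auction with tick size $\Delta$, revenue falls short of the second-highest value by at most $2\Delta+\sqrt{8\varepsilon}$.
- **Finite-Time Learning (Section 5):** Our upper bound uses only $O(1/\Delta)$ deviations. This yields polynomial convergence rates in nondegenerate markets, also under bandit feedback.

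### 1.1 Technical Challenges

- **Rare Prices:** The argument for exact equilibria examines the extreme prices in the support. With positive regret, any price can be in the support. We instead derive a differential inequality for the tail of the price distribution. Its coefficient becomes the exponent of the rate, so it must be computed without losing constant factors.
- **Incentives at Every Scale:** The lower bound can afford regret only on an exponentially rare event. Elsewhere, no maker may gain from any joint change of bid and ask. Yet the makers who set the bid learn something about the profitable ask, and this information must be made useless to them.

### 1.2 Related Work

**Price Competition.** Exact correlated equilibria of Bertrand games and first-price auctions are described by Jann and Schottmüller (2015), Feldman, Lucier and Nisan (2016) and Maiti et al. (2026). For approximate equilibria of first-price auctions, Ipsen and Skoulakis (2026) bound the revenue loss by $O(\Delta+\varepsilon/\Delta^2)$ and conjecture that the right order is $\Delta+\varepsilon$. The example attaining our one-sided bound is the mixed $\varepsilon$-equilibrium of Baye and Morgan (2004). Our contribution there is that no correlated play does better.

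**Market Microstructure and Auctions.** Zero-profit quotes under adverse selection go back to Glosten and Milgrom (1985). Our caps are the uniform upward deviations of Bergemann, Brooks and Morris (2017), which also underlie the dual solution of Ipsen and Skoulakis. Our construction borrows the information rents of common-value auctions (Milgrom and Weber, 1982; Bergemann et al., 2017). Here the common value is created by the quotes on the other side of the book.

**Learning in Games.** Our learners use the fixed-point construction of Greenwald and Jafari (2003) and Blum and Mansour (2007). Ahunbay and Bichler (2025) obtain Bertrand convergence from a different restricted class of deviations. Wu, Xu and Yao (2022) design a dominance-solvable game in which very small swap regret is compatible with play far from equilibrium. Like their example and that of Rubinstein (1989), ours rests on a chain of geometrically rarer events.

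**Algorithmic Collusion.** Learning algorithms can reach supra-competitive prices (Calvano et al., 2020). Nisan and Zerah (2026) identify a broad class of learners that avoid such prices in the limit. We quantify what a regret audit certifies before the limit is reached.

## 2 Model

We use the game of Onger and Foscari (2026). The asset value $V\in[0,1]$ has distribution function $F$. Each of $N\ge2$ makers posts $s_i=(b_i,a_i)$ with $0\le b_i\le a_i\le1$. Quotes are multiples of a tick size $\Delta$ with $1/\Delta\in\mathbb N$. We write $\Delta=0$ for the continuous game, in which every price counts as a grid point.

The market prices are $A=\min_i a_i$ and $B=\max_i b_i$, and the mid-price is $m=(A+B)/2$. The trader buys if $V>m$ and sells if $V<m$. The ask side and the bid side therefore earn
$$P(A,B)=\int_m^1(A-v)\,dF(v),\qquad Q(A,B)=\int_0^m(v-B)\,dF(v).$$
Each amount is divided equally among the makers at the best price on that side. This defines payoffs $u_i\in[-1,1]$.

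Let $a(m)=\mathbb E[V\mid V>m]$ and $b(m)=\mathbb E[V\mid V<m]$. Throughout, we keep the assumption under which convergence was proved.

**Assumption (Regularity).** The density $f$ of $V$ is continuous and positive on $(0,1)$, and $a'+b'\le2$ there.

We use the following facts from Section 4 of Onger and Foscari (2026). They concern $F$ alone.

1. The derivatives $a'=f\cdot(a-m)/(1-F)$ and $b'=f\cdot(m-b)/F$ lie in $(0,2)$.
2. The solutions of $2m=a(m)+b(m)$ form a nonempty interval $[m^-,m^+]\subset(0,1)$. These are the pure Nash mid-prices. Put $a^\pm=a(m^\pm)$ and $b^\pm=b(m^\pm)$.
3. For $B<1$, the equation $x=a((x+B)/2)$ has a unique solution $\alpha(B)\in(B,1)$. For $A>0$, the equation $x=b((A+x)/2)$ has a unique solution $\beta(A)\in(0,A)$. These *zero-profit responses* are $C^1$, with $\alpha'=a'/(2-a')$ and $\beta'=b'/(2-b')$ at the induced mid-prices. They satisfy $\alpha(b^\pm)=a^\pm$ and $\beta(a^\pm)=b^\pm$.
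4. We have $\alpha(\beta(A))<A$ for $A>a^+$, and $\beta(\alpha(B))>B$ for $B<b^-$.

The distance of market prices from the *Nash price envelope* $[b^-,b^+]\times[a^-,a^+]$ is
$$D_{\rm env}=(A-a^+)_++(B-b^+)_++(b^--B)_++(a^--A)_+ .$$
The reflection $V\mapsto1-V$, $(b_i,a_i)\mapsto(1-a_i,1-b_i)$ preserves the assumption and exchanges the first two terms with the last two.

**Lemma 1 (Side Profits).**

(i) *The density $f$ is bounded, and $P,Q$ are Lipschitz. With $k(A,B)=f(m)(A-B)/4$, for $m\in(0,1)$,*
$$\partial_AP=1-F(m)-k,\qquad \partial_BP=-k,\qquad \partial_AQ=k,\qquad \partial_BQ=k-F(m).$$

(ii) *For $B<1$, $P(A,B)$ has the sign of $A-\alpha(B)$.*

(iii) *There are $c,C>0$ such that, for all $x\in[a^+,1]$, $A\in[0,1]$ and $B\ge\beta(x)$,*
$$-Q(A,B)\ge c\,(B-\beta(x))-C(A-x)_+ .$$

The proof is in Appendix A.1. By (i), in the region $B\le A$ a higher bid hurts the ask side, and a lower ask hurts the bid side.

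## 3 Equilibrium Concept

**Definition 2 (Approximate Correlated Equilibrium).** A distribution over profiles is an *$\varepsilon$-CE* if, for every maker $i$ and every measurable map $\phi$ from feasible quotes to feasible quotes,
$$\mathbb E\big[u_i(\phi(s_i),\mathbf s_{-i})-u_i(\mathbf s)\big]\le\varepsilon. \tag{1}$$
We write $\mathrm{Err}_N(\varepsilon,\Delta)$ for the supremum of $\mathbb E[D_{\rm env}]$ over all $\varepsilon$-CEs.

Thus $\varepsilon$ bounds swap regret. We single out four families of *threshold deviations*. The *cap* at a grid point $x$ replaces $(b_i,a_i)$ by $(\min\{b_i,x\},\min\{a_i,x\})$. The *bid withdrawal* at $y$ replaces $b_i$ by $0$ whenever $b_i>y$. *Floors* and *ask withdrawals* are their reflections. On a grid there are at most $4(1/\Delta+1)$ such maps.

### 3.1 The Zero-Profit Flow

Suppose that the bid responds to an ask $A$ by breaking even, and that the ask then drifts toward its own break-even level $\alpha(\beta(A))$. We start this adjustment from the highest ask, and its mirror image from the lowest bid.

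**Definition 3 (Zero-Profit Flow).** Let $x(t)$ and $y(t)$ solve
$$\dot x=\alpha(\beta(x))-x,\quad x(0)=1,\qquad\qquad \dot y=\beta(\alpha(y))-y,\quad y(0)=0,$$
and put $d(t)=(x(t)-a^+)+(b^--y(t))$.

By Facts 3 and 4, $d(t)$ is positive and decreases to zero. We write
$$g(A)=A-\alpha(\beta(A)),\qquad \lambda=\max\{\alpha'(b^+),\beta'(a^-)\}.$$
To account for the grid, let $\omega(\delta)$ be the largest of the distances $A-a^+$ and $b^--B$, taken over asks $A\ge a^+$ with $g(A)\le\delta$ and bids $B\le b^-$ with $\beta(\alpha(B))-B\le\delta$. Then $\omega(\delta)\to\omega(0)=0$ as $\delta\to0$.

### 3.2 What Small Regret Guarantees

**Theorem 4 (Upper Bound).** *Let $N\ge2$ and $0<\gamma<\frac{N-1}{N+\lambda}$. There is $C=C(F,N,\gamma)$ such that, for all $\varepsilon\in(0,1]$ and all tick sizes $\Delta\ge0$,*
$$\mathrm{Err}_N(\varepsilon,\Delta)\le C\Big(d\big(\gamma\log\tfrac1\varepsilon\big)+\omega(C\Delta)\Big).$$
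*The bound remains valid if (1) is required only for threshold deviations.*

*Proof sketch.* Let $Z(x)=\mathbb E(A-x)_+$. A cap at $x$ is profitable when $A$ is slightly above $x$, unless the bid exceeds $\beta(x)$. Such a bid is itself worth withdrawing, unless the ask is correspondingly higher than $x$. Combining the two constraints near $a^+$ gives $-g(x)Z'(x)\le\kappa Z(x)+O(\varepsilon)$ with an explicit $\kappa$. Hence $Z(x(t))=O(\varepsilon e^{\kappa t})$, and we follow the flow for as long as this is at most of order $x(t)-a^+$. The full proof is in Appendix A.2.

### 3.3 What Small Regret Can Sustain

**Theorem 5 (Lower Bound).** *Let $N\ge5$, and let $f$ be $C^1$ near $m^-$ and $m^+$. There is $c=c(F,N)>0$ such that, for all $0<\varepsilon\le c$ and all tick sizes $0\le\Delta\le c\varepsilon$,*
$$\mathrm{Err}_N(\varepsilon,\Delta)\ge c\; d\Big(\tfrac{N+2}{N-4}\log\tfrac1\varepsilon\Big).$$

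*Proof sketch.* We start at the desired distance from the envelope and run an approximation of the flow backward for an exponentially distributed time. One maker posts the resulting ask. A runner-up quotes slightly above it, which stops that maker from raising its price. Two makers post the break-even bid. The remaining makers post lower decoy bids, so a maker told to bid usually faces a market bid above its own and would lose by undercutting the ask. The only source of regret is the truncation of the construction at a fixed, rarely reached price. The full proof is in Appendix A.3.

Both theorems evaluate the flow at a time $(1+O(1/N))\log(1/\varepsilon)$.

### 3.4 Impact of Two-Sided Coupling on the Rate

Call the market *nondegenerate* if $a'+b'<2$ at some Nash mid-price. By Fact 2, the Nash prices $(b^*,a^*)$ are then unique. Their *coupling* is
$$\rho=\alpha'(b^*)\beta'(a^*)=\frac{a'b'}{(2-a')(2-b')}\in(0,1).$$

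**Corollary 6 (Polynomial Rates).** *In a nondegenerate market,*
$$\mathrm{Err}_N(\varepsilon,\Delta)=O(\varepsilon^{r}+\Delta)\qquad\text{for every }\ 0<r<(1-\rho)\frac{N-1}{N+\lambda}.$$
*Under the hypotheses of Theorem 5, this bound fails for every $r>(1-\rho)\frac{N+2}{N-4}$. The supremum of the valid exponents therefore tends to $1-\rho$ as $N\to\infty$.*

*Proof.* We have $g'(a^*)=1-\rho>0$, and likewise on the bid side. Hence $\omega(\delta)=O(\delta)$ and $d(t)=e^{-(1-\rho+o(1))t}$. Apply Theorems 4 and 5. ∎

For an explicit family, let $U$ be uniform on $[-1,1]$ and set
$$V_\chi=\frac12+\frac{U+\chi U^3}{2(1+\chi)},\qquad 0\le\chi\le2 .$$
Its density is analytic and positive on $[0,1]$. After an affine change of units, write $m=u+\chi u^3$. Direct integration gives $(a(m)+b(m))/2=u/2+\chi(u+u^3)/4$, so
$$m-\frac{a(m)+b(m)}2=\frac{(2-\chi)u+3\chi u^3}{4}. \tag{2}$$
This is strictly increasing. Thus the market is regular and has unique Nash prices. By symmetry, $a'=b'=(2+\chi)/4$ at the equilibrium, which gives $\rho=\big(\frac{2+\chi}{6-\chi}\big)^2$. The limiting exponent is $8/9$ in the uniform case $\chi=0$, and it falls to zero as $\chi\to2$.

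**Corollary 7 (Logarithmic Rates).** *For the asset value $V_2$ and every $N\ge5$,*
$$\mathrm{Err}_N(\varepsilon,0)=\Theta\big((\log(1/\varepsilon))^{-1/2}\big)\qquad\text{as }\varepsilon\to0 .$$

*Proof.* Put $m=(A+\beta(A))/2$. Since $\beta(A)=b(m)$, we have $A-a(m)=2m-a(m)-b(m)$. By the mean value theorem, $A-a(m)=(1-a'(\xi)/2)\,g(A)$ for an intermediate mid-price $\xi$. Hence (2) gives $g(A)=\Theta((A-a^*)^3)$ as $A\downarrow a^*$. By symmetry, $d(t)=\Theta(t^{-1/2})$. Apply Theorems 4 and 5. ∎

## 4 One-Sided Markets

With only one side, caps alone give an exact answer. Let $N$ firms post prices in $[0,1]$, and let those with the lowest price $A$ share a profit $R(A)$ equally. We assume only that $R$ is continuous, $R(0)\le0$ and $\max R=1$. For $0<\varepsilon\le1-1/N$, put
$$y_0=\Big(\frac{N\varepsilon}{N-1}\Big)^{1-1/N},\qquad \Psi_N(\varepsilon)=N(y_0-\varepsilon).$$

**Lemma 8.** *If a bounded random variable $X\le1$ satisfies $(N-1)\,y\Pr(X>y)\le\mathbb E(X-y)_++N\varepsilon$ for all $y\in(0,1)$, then $\mathbb EX\le\Psi_N(\varepsilon)$.*

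*Proof.* The hypothesis says that $y^{1/(N-1)}\big(\mathbb E(X-y)_++N\varepsilon\big)$ has nonnegative derivative almost everywhere. Its value at $y=1$ is $N\varepsilon$. Therefore
$$\mathbb EX\le y_0+\mathbb E(X-y_0)_+\le y_0+N\varepsilon\, y_0^{-1/(N-1)}-N\varepsilon=\Psi_N(\varepsilon).\qquad∎$$

**Theorem 9 (Exact Profit Bound).** *The largest expected total profit of an $\varepsilon$-CE is $\Psi_N(\varepsilon)$.*

*Proof.* For $y\in(0,1]$, let $p_y$ be the lowest price with $R(p_y)=y$. Put $X=\max_{p\le A}R(p)\ge R(A)$. Sum the firms' gains from capping their prices at $p_y$. If $X>y$, then $A>p_y$, and the sum is $Ny-R(A)\ge Ny-X$. If $X\le y$, the sum is nonnegative. Hence $\mathbb E[(Ny-X)\mathbb I_{\{X>y\}}]\le N\varepsilon$, and Lemma 8 gives the upper bound.

For equality, we use the strategy of Baye and Morgan (2004). Each firm independently posts $p_Y$, where $\Pr(Y\ge y)=(y_0/y)^{1/(N-1)}$ on $[y_0,1]$. A price with profit $y>y_0$ is at least $p_y$, so it sells with probability at most $y_0/y$. Thus no deviation earns more than $y_0$. The strategy itself earns $y_0$ when $Y<1$ and $y_0/N$ when $Y=1$. Its expected payoff is $y_0-(1-1/N)y_0^{N/(N-1)}=y_0-\varepsilon$. ∎

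**Corollary 10 (First-Price Auctions).** *Consider a first-price auction with uniform tie-breaking, in which bids and values $1\ge v_1\ge\dots\ge v_N$ lie on a grid with tick size $\Delta$. For $0<\varepsilon\le1/2$ and $2\le n\le N$, every $\varepsilon$-CE has expected revenue at least $v_n-2\Delta-\Psi_n(\varepsilon)$. In particular, revenue is at least $v_2-2\Delta-\sqrt{8\varepsilon}$. With two bidders of value $1$, some $(\varepsilon+\Delta/2)$-CE has revenue at most $1-\Psi_2(\varepsilon)+\Delta$.*

*Proof.* Let $M$ be the highest bid and $X=v_n-M$. Fix a grid point $y\in(0,v_n]$, and let bidder $i\le n$ raise all its bids below $z=v_n-y$ to $z$. Its gain is nonnegative if $M\ge z$. If $M<z$, its gain is $(v_i-z)-q_i(v_i-M)$, where $q_i$ is its original share of the item. After multiplication by $y/(v_i-z)\le1$, this gain is at least $y-q_iX$. Summing over $i\le n$ gives
$$(n-1)\,y\Pr(X>y)\le\mathbb E(X-y)_++n\varepsilon .$$
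This is trivial for $y>v_n$. For arbitrary $y>2\Delta$, rounding $y$ down to the grid yields the same inequality with $(n-1)(y-2\Delta)$ in place of $(n-1)y$. Apply Lemma 8 to $X-2\Delta$.

Two bidders of value $1$ play the game $R(p)=p$, where $p$ is one minus the bid. Round the prices in the proof of Theorem 9 down to the grid. Grid deviations still earn at most $y_0$, while each bidder's payoff falls by at most $\Delta/2$. ∎

Taking $\varepsilon=\Delta$ gives regret $O(\Delta)$ and revenue loss $\Theta(\sqrt\Delta)$. The conjectured bound $O(\Delta+\varepsilon)$ of Ipsen and Skoulakis (2026) is therefore false.

## 5 Learning

We return to market making, repeated for $T$ rounds with independent asset values. Let $\mathbf S_t$ be the profile in round $t$. If each maker's expected cumulative gain from each threshold deviation is at most $\varepsilon T$, Theorem 4 applies to the average of the laws of $\mathbf S_1,\dots,\mathbf S_T$.

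Under *full feedback*, a maker observes the asset value and the rival quotes after each round. Under *bandit feedback*, it observes only its realized payoff.

**Corollary 11 (Finite-Time Convergence).** *Consider a nondegenerate market and $0<r<(1-\rho)\frac{N-1}{N+\lambda}$. For a suitable tick size, independent learners achieve*
$$\frac1T\sum_{t=1}^T\mathbb E[D_{\rm env}(\mathbf S_t)]=\begin{cases}O(T^{-r/2})&\text{under full feedback,}\\ O(T^{-r/(2+2r)})&\text{under bandit feedback.}\end{cases}$$

*Proof.* Rescale realized payoffs to loss vectors $l_t\in[0,1]^{K}$ over the $K=O(\Delta^{-2})$ feasible quotes. Each maker keeps exponential weights $w_t$, with step size $\eta$, on the set $\Phi$ of threshold deviations. It samples its quote from a distribution $p_t$ satisfying $p_t=\sum_\phi w_t(\phi)\,\phi p_t$, where $\phi p_t$ is the image of $p_t$ under $\phi$.

Deviation $\phi$ is charged $\langle\phi p_t,\hat l_t\rangle$. Under full feedback, $\hat l_t=l_t$. Under bandit feedback, $\hat l_t$ is the importance-weighted estimate, which is unbiased on the support of $p_t$ and hence on that of $\phi p_t$. The standard exponential-weights inequality for nonnegative losses, Jensen's inequality and the equation for $p_t$ give
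$$\sum_t\langle p_t-\phi p_t,\hat l_t\rangle\le\frac{\log|\Phi|}\eta+\frac\eta2\sum_t\langle p_t,\hat l_t^{\,2}\rangle .$$
Each term of the last sum has expectation at most $1$ under full feedback and at most $K$ under bandit feedback. Tuning $\eta$ gives $\varepsilon=O(\sqrt{\log|\Phi|/T})$ and $\varepsilon=O(\Delta^{-1}\sqrt{\log|\Phi|/T})$, respectively.

Take $1/\Delta=T$ in the first case and $1/\Delta=\lceil T^{r/(2+2r)}\rceil$ in the second. The upper bound of Corollary 6 needs only threshold deviations. Applying it with an exponent slightly above $r$ absorbs the logarithms. ∎

Conversely, independent draws from the distribution of Theorem 5 have expected cumulative regret at most $\varepsilon T$ against every swap. For $V_2$ and $N\ge5$, even a cumulative regret bound of $1$ is thus compatible with an average error of order $1/\sqrt{\log T}$. This limits what can be deduced from regret. It does not assert that a particular algorithm produces such play.

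## 6 Conclusion and Future Work

In a large market, each constant-factor reduction in regret advances the zero-profit adjustment of prices by a constant amount of time. The strength of a regret guarantee therefore depends on the coupling between bid and ask. An audit threshold that is adequate for one value distribution can be far too loose for another, even when both have unique Nash prices and many competing makers.

Two gaps remain. For fixed $N$, the factor multiplying $\log(1/\varepsilon)$ is determined only within the range given by Theorems 4 and 5. The lower bound also needs five makers, and we do not know whether logarithmic rates occur with two.

## A Appendix: Omitted Proofs

The positive constants $c$ and $C$ may change from line to line. They depend only on $F$, $N$ and, in Appendix A.2, $\gamma$.

Let $p_0,q_0,k_0$ be the values of $\partial_AP,-\partial_BQ,k$ at $(a^+,b^+)$. By Fact 1, $k_0=(1-F)a'/2=Fb'/2$ at $m^+$. Hence all three are positive, and
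$$p_0+k_0=1-F(m^+),\qquad \alpha'(b^+)=k_0/p_0,\qquad \beta'(a^+)=k_0/q_0 .$$
Put $\rho_+=k_0^2/(p_0q_0)$. Then $g'(a^+)=1-\rho_+$, so Fact 4 gives $0<\rho_+\le1$. Also, $g(x)\le x-a^+$ on $[a^+,1]$.

### A.1 Proof of Lemma 1

(i) We have $f=b'F/(m-b)\le2/(m-b)$, and $m-b(m)\to1-\mathbb EV>0$ as $m\to1$. Thus $f$ is bounded near $1$ and, by reflection, near $0$. The formulas follow by differentiation, and they show that the derivatives are bounded.

(ii) We have $P=(1-F(m))(A-a(m))$. The second factor vanishes at $A=\alpha(B)$ and is strictly increasing in $A$, since $a'<2$.

(iii) If $A<B$, then $b^+/2\le m<B$ and $B\ge b^+$, so
$$-Q(A,B)\ge c_0:=\int_0^{b^+/2}(b^+-v)\,dF(v)>0. \tag{3}$$
This suffices, since $B-\beta(x)\le1$. If $B\le A\le x$, then $-Q(A,B)\ge-Q(x,B)$ by (i). If $A>x$, then $-Q(A,B)\ge-Q(x,B)-C(A-x)$. It remains to treat $A=x$.

In that case $m\ge m^+$ and $-Q(x,B)=F(m)(B-b(m))$. The factor $B-b(m)$ is increasing in $B$ and vanishes at $\beta(x)\le\beta(1)$. For $B\le(1+\beta(1))/2$, the mid-price stays in a fixed compact subset of $(0,1)$, so the derivative $1-b'(m)/2$ is at least some $c_1>0$. Hence
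$$B-b(m)\ge c_1\min\{B-\beta(x),(1-\beta(1))/2\}\ge c\,(B-\beta(x)).\qquad∎$$

### A.2 Proof of Theorem 4

For $x\in[a^+,1]$, put
$$Z(x)=\mathbb E(A-x)_+,\qquad W(x)=\mathbb E(B-\beta(x))_+ .$$
By reflection, it suffices to bound $Z(a^+)+W(a^+)$. We may assume that $\Delta$ is smaller than any prescribed constant, since otherwise $\omega(\Delta)$ is bounded below and the claim is trivial. Fix $\eta>0$ with
$$\frac{N+\lambda}{N-1}+3\eta\le\frac1\gamma .$$

**Step 1: Withdrawals.** A maker that replaces its bid by $0$ has nonnegative bid-side payoff. Its ask-side payoff changes only if it held both market prices. In that case $B\le A$, and the change is nonnegative by Lemma 1(i). Summing (1) over the makers, for the withdrawal at $\beta(x)$, gives
$$\mathbb E\big[-Q(A,B)\,\mathbb I_{\{B>\beta(x)\}}\big]\le N\varepsilon. \tag{4}$$
Lemma 1(iii) then implies
$$W(x)\le C(Z(x)+\varepsilon). \tag{5}$$

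**Step 2: Caps.** For a grid point $x\ge a^+$, let $G_x$ be the sum of the makers' unilateral gains from the cap at $x$. Then $\mathbb EG_x\le N\varepsilon$.

Suppose first that $B\le x$, so that the cap changes no bid.

- If $A<x$, then $G_x=0$.
- If $A=x$, a deviator can only join a tie, so $G_x\ge(N-1)\min\{P(x,B),0\}$.
- If $A>x$, each deviator takes the whole ask side and keeps its share of the bid side.

In the last case,
$$G_x=NP(x,B)+Q(x,B)-(P+Q)(A,B)=(N-1)P(x,B)-\int_x^A\Big(1-F\big(\tfrac{u+B}2\big)\Big)du. \tag{6}$$
By Lemma 1, $P(x,\beta(x))\ge0$ and $P(x,B)\ge P(x,\beta(x))-C(B-\beta(x))_+$. In all three cases,
$$G_x\ge(N-1)P(x,\beta(x))\,\mathbb I_{\{A>x\}}-(A-x)_+-C(B-\beta(x))_+ .$$
After enlarging $C$, this also holds when $B>x$, because then $G_x\ge-2N$ and $B-\beta(x)\ge\min_{u\in[a^+,1]}(u-\beta(u))>0$. Taking expectations and using (5),
$$P(x,\beta(x))\Pr(A>x)\le C(Z(x)+\varepsilon). \tag{7}$$

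Inequalities of this form extend from grid points to all $x\ge a^++\Delta$, at the cost of subtracting $C\Delta$ from the Lipschitz coefficient on the left. Indeed, if $\underline x$ is $x$ rounded down to the grid, then $\Pr(A>\underline x)=\Pr(A>x)$ and $Z(\underline x)\le Z(x)+\Delta\Pr(A>x)$. We also have $Z'(x)=-\Pr(A>x)$ almost everywhere.

**Step 3: Localization.** Fix $x_1>a^+$, to be chosen in Step 4, and let $x_2=(a^++x_1)/2$. On $[x_2,1]$, the function $P(x,\beta(x))$ is bounded below by a positive constant. For small $\Delta$, (7) thus gives $-Z'\le C(Z+\varepsilon)$ there. Since $Z(1)=0$, Grönwall's inequality yields $Z(x_2)\le C\varepsilon$. By (5) and Markov's inequality, the event
$$\mathcal E=\{A\le x_1,\ B\le\beta(x_1)\}$$
has probability at least $1-C\varepsilon$.

**Step 4: The sharp coefficient.** On the box $[a^+,x_1]\times[b^+,\beta(x_1)]$, let $\underline p=\min\partial_AP$, $\underline q=\min(-\partial_BQ)$ and $\overline k=\max k$. As $x_1\downarrow a^+$, these tend to $p_0,q_0,k_0$. We take $x_1$ close enough to $a^+$ that they are positive, that $\beta(x_1)<a^+$, and that $\beta(x_1)-b^+\le c_0$.

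Let $x\in[a^+,x_1]$. On $\mathcal E$,
$$-Q(A,B)\,\mathbb I_{\{B>\beta(x)\}}\ge\underline q\,(B-\beta(x))_+-\overline k\,(A-x)_+ .$$
To check this, assume $B>\beta(x)$. For $A\ge x$, it follows from $Q(x,\beta(x))=0$ and the mean value theorem in the box. For $B\le A<x$, it follows from $Q(A,B)\le Q(x,B)$. For $A<B$, it follows from (3) and $\underline q\le1$. All terms are bounded outside $\mathcal E$, so (4) gives
$$\underline q\,W(x)\le\overline k\,Z(x)+C\varepsilon. \tag{8}$$

Next, if $x$ is a grid point, then on $\mathcal E$,
$$G_x\ge(N-1)\,\underline p\,g(x)\,\mathbb I_{\{A>x\}}-(N-1)\,\overline k\,(B-\beta(x))_+-(p_0+k_0)(A-x)_+ . \tag{9}$$
Here $B<x$. Moreover, $P(x,\beta(x))\ge\underline p\,g(x)$ and $P(x,B)\ge P(x,\beta(x))-\overline k(B-\beta(x))_+$. These estimates prove (9) when $A\le x$. They also prove it when $A>x$ and $B\ge\beta(x)$, because the integrand in (6) is then at most $1-F(m^+)=p_0+k_0$.

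In the remaining case, $A>x$ and $B<\beta(x)$. The derivative of (6) with respect to $B$ is
$$-(N-1)k(x,B)+F\big(\tfrac{A+B}2\big)-F\big(\tfrac{x+B}2\big).$$
For $0\le B\le\beta(x)$, the quantity $k(x,B)$ stays bounded away from zero as $x_1\downarrow a^+$. The difference of the last two terms is at most $\|f\|_\infty(x_1-a^+)$. The derivative is therefore negative when $x_1$ is close to $a^+$, and this case reduces to $B=\beta(x)$.

Taking expectations in (9) and substituting (8), we obtain
$$g(x)\Pr(A>x)\le\kappa Z(x)+C\varepsilon,\qquad \kappa=\frac{\overline k^{\,2}}{\underline p\,\underline q}+\frac{p_0+k_0}{(N-1)\underline p}. \tag{10}$$
As $x_1\downarrow a^+$, $\kappa$ tends to $\rho_++(1+\alpha'(b^+))/(N-1)$. We fix $x_1$ so that, in addition, $\kappa\le\rho_++\frac{1+\lambda}{N-1}+\eta$.

**Step 5: Integration along the flow.** Extend (10) off the grid as in Step 2. For a large constant $C_1\ge1$, the condition $g(x)\ge C_1\Delta$ ensures both $x\ge a^++\Delta$ and $g(x)-C\Delta\ge\frac\kappa{\kappa+\eta}g(x)$.

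Let $t_*$ be the smaller of $\gamma\log(1/\varepsilon)$ and the first time at which $x(t)-a^+\le\omega(C_1\Delta)$. For almost every $t<t_*$ with $x(t)\le x_2$,
$$\frac d{dt}Z(x(t))=g(x(t))\Pr(A>x(t))\le(\kappa+\eta)Z(x(t))+C\varepsilon .$$
Since $Z\le C\varepsilon$ on $[x_2,1]$, it follows that $Z(x(t_*))+\varepsilon\le C\varepsilon e^{(\kappa+\eta)t_*}$.

Now $\varepsilon\le e^{-t_*/\gamma}$. Also, $g'(a^+)=1-\rho_+$ implies $x(t)-a^+\ge c\,e^{-(1-\rho_++\eta)t}$. By the choice of $\eta$,
$$Z(x(t_*))+\varepsilon\le Ce^{-(1-\rho_++\eta)t_*}\le C(x(t_*)-a^+).$$
Finally, $Z(a^+)\le x(t_*)-a^++Z(x(t_*))$. Together with (5), this gives
$$Z(a^+)+W(a^+)\le C(x(t_*)-a^+)\le C\Big(d\big(\gamma\log\tfrac1\varepsilon\big)+\omega(C_1\Delta)\Big).\qquad∎$$

### A.3 Proof of Theorem 5

We first work in the continuous game.

**Step 1: Parameters.** Let $n=N-4$. Since $2e<6$, we can choose $\theta$ and then $\nu$ with
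$$\frac n{n+6}<\theta<\frac n{n+2e},\qquad \frac{2e\theta}n<\nu<1-\theta .$$
Put $\mu=\theta+\nu<1$ and $h=1/\theta$. Choose $\eta>0$ so small that
$$\theta\,\frac{N+2}{N-4}>1+\eta,\qquad \frac{n\nu}e\,he^{-\eta h}>2 .$$

For $x\ge a^+$ near $a^+$, define
$$\ell(x)=\frac{P(x,\beta(x))}{\partial_AP(x,\beta(x))}.$$
Since $f$ is $C^1$ near $m^+$, the function $P$ is $C^2$ near $(a^+,b^+)$ and $\ell$ is $C^1$. We have $\ell(a^+)=0$ and $\ell'(a^+)=1-\rho_+$. By the mean value theorem, $\ell(x)/g(x)\to1$ as $x\downarrow a^+$.

Let $\underline p$ and $\overline p$ be the minimum and maximum of $\partial_AP$ on the box $[a^+,x_1]\times[b^+,\beta(x_1)]$. Choose $x_1\in(a^+,1)$ close enough to $a^+$ that, for all $A,x\in[a^+,x_1]$:

- **(a)** $\underline p>0$, and $P/\partial_AP$ is decreasing in $B$ on the box;
- **(b)** $-\eta\le\ell'(x)\le1-\rho_+/2$ and $\ell(x)\le(1+\eta)g(x)$;
- **(c)** $|\partial_{AB}P(A,\beta(x))|\,\beta'(x)\,\ell(x)\le\partial_AP(A,\beta(x))$;
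- **(d)** $\partial_AP(A,\beta(A))\,(\mu-\ell'(x))+\partial_BP(A,\beta(x))\,\beta'(x)\le0$;
- **(e)** $2\overline p\le\frac{n\nu}e\,he^{-\eta h}\,\underline p$.

These conditions follow by continuity from the values at $A=x=a^+$. There, $\partial_B(P/\partial_AP)=-k_0/p_0$, the left side of (c) is zero, and the left side of (d) is $p_0(\mu-1)<0$.

**Step 2: The distribution.** Fix $x_0\in(a^+,x_1)$. No constant below depends on $x_0$. Let $X$ solve $\dot X=\ell(X)$ with $X(0)=x_0$, and let $L$ be the time at which $X(L)=x_1$. Put $Y=\beta\circ X$.

The roles below are assigned to the makers by a uniformly random permutation. Each maker receives a *label*, which determines its quote:

| Label | Quote (bid, ask) |
|---|---|
| Nash | $(b^+,a^+)$ |
| ask label $t\in[0,L]$ | $(0,X(t))$ |
| bid label $z\in[0,L)$ | $(Y(z),1)$ |
| bid label $z<0$ | $(0,1)$ |

Draw independent exponential variables $\tau,\xi,\zeta$ with rates $\theta,1,\nu$. If $\tau\ge L$, all labels are Nash. Otherwise we choose one of two regimes, using a constant $w\in(0,1)$ fixed in Step 4.

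- *Active regime, with probability $w$.* The *seller* has ask label $\tau$, and the *runner-up* has ask label $\min\{\tau+\xi,L\}$. Two *buyers* have bid label $\tau$. The $n$ *decoys* have bid label $\tau-h-\zeta$.
- *Quiet regime, with probability $1-w$.* One maker has ask label $\tau$, and all other labels are Nash.

We show that this is a $Ce^{-\theta L}$-CE, even if deviations may depend on labels. By symmetry, it suffices to bound the gains summed over all roles.

**Step 3: Separating the two sides.** Let $(A',B')$ be the best quotes of a maker's rivals. For the seller, they are $(X(\min\{\tau+\xi,L\}),Y(\tau))$. For every other maker, they are $(X(\tau),Y(\tau))$ or $(a^+,b^+)$. In all cases $P(A',B')\ge0$.

Consider a deviation $(\tilde b,\tilde a)$. Since $\tilde b\le\tilde a$, Lemma 1(i) gives $P(\tilde a,\max\{\tilde b,B'\})\le P(\tilde a,B')$. A tie occurs only at $\tilde a=A'$, where the right side is nonnegative. Hence
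$$\text{ask-side payoff}\ \le\ \mathbb I_{\{\tilde a\le A'\}}\,P(\tilde a,B'). \tag{11}$$
This bound is nonpositive against $(a^+,b^+)$. In the active regime, it is nonpositive for $\tilde a\le a^+$, increasing on $[a^+,x_0]$, and zero for $\tilde a>x_1$. When bounding it, we therefore need only consider $\tilde a=X(s)$ with $s\in[0,L]$.

The bid-side payoff is zero if $\tilde b<B'$. Otherwise it is a share, between $1/N$ and $1$, of $Q(A'',\tilde b)$ for some market ask $A''\le A'$. Every maker other than the seller has $B'=\beta(A')$, so this payoff is nonpositive by Lemma 1(iii).

In particular, a maker with the Nash label cannot gain.

**Step 4: Ask labels.** The label $L$ occurs with probability at most $\Pr(\tau+\xi\ge L)\le e^{-\theta L}/(1-\theta)$. It contributes at most $Ce^{-\theta L}$ to the regret.

Fix a label $t\in(0,L)$, and divide all densities by $w\theta e^{-\theta t}$. The maker is then

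- the seller, with weight $1$;
- the runner-up in state $\tau\in(0,t)$, with weight $e^{-(1-\theta)(t-\tau)}\,d\tau$;
- in the quiet regime, with weight $(1-w)/w$.

Following the label earns $P(X(t),Y(t))>0$.

*Bid side.* A positive payoff is possible only for the seller, and only if $\tilde b\ge Y(t)$. By Lemma 1(iii) and (b), its expectation is at most
$$C\,\mathbb E\big[X(\min\{t+\xi,L\})-X(t)\big]=C\int_0^{L-t}e^{-u}\dot X(t+u)\,du\le\frac{2C}{\rho_+}\dot X(t)\le\frac{2C}{\rho_+}(X(t)-a^+).$$
Here we used $\ddot X=\ell'(X)\dot X$. In the quiet regime, the same bid loses at least $c(Y(t)-b^+)$, by Lemma 1(iii). This is at least a constant multiple of $X(t)-a^+$. We fix $w$ small enough that the weighted bid-side payoff is always nonpositive.

*Ask side.* Let $I(s)$ be the weighted bound (11) over the active regime at $\tilde a=X(s)$. For $s\ge t$,
$$I(s)=e^{-(s-t)}P(X(s),Y(t)).$$
By (a), $(P/\partial_AP)(X(s),Y(t))\ge(P/\partial_AP)(X(s),Y(s))=\dot X(s)$. Hence $I'(s)\le0$.

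For $s\le t$,
$$I(s)=P(X(s),Y(t))+\int_s^te^{-(1-\theta)(t-\tau)}P(X(s),Y(\tau))\,d\tau .$$
Put $\varphi(\tau)=e^{-(1-\theta)(t-\tau)}\partial_AP(X(s),Y(\tau))$. The definition of $\ell$ gives
$$P(X(s),Y(s))=\partial_AP(X(s),Y(s))\,\dot X(s), \tag{12}$$
and therefore
$$I'(s)=\dot X(s)\Big(\varphi(t)-\varphi(s)+\int_s^t\varphi\Big)=\dot X(s)\int_s^t(\varphi'+\varphi).$$
By (c) and $\theta<1$, we have $\varphi'+\varphi\ge0$. Thus $I$ is maximal at $s=t$, where it equals the payoff from following the label. No label $t\in(0,L)$ admits a profitable deviation.

**Step 5: Bid labels.** We first quantify the winner's curse. For $s\in[0,L]$, we claim that
$$J(s):=\int_s^Le^{-\mu(\tau-s)}P(X(s),Y(\tau))\,d\tau\le Ce^{-\mu(L-s)}. \tag{13}$$
Integration by parts gives
$$\mu J(s)=P(X(s),Y(s))-e^{-\mu(L-s)}P(X(s),Y(L))+\int_s^Le^{-\mu(\tau-s)}\,\partial_BP(X(s),Y(\tau))\,\beta'(X(\tau))\,\dot X(\tau)\,d\tau .$$
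In the first term, substitute (12) and the identity
$$\dot X(s)=e^{-\mu(L-s)}\dot X(L)+\int_s^Le^{-\mu(\tau-s)}\big(\mu-\ell'(X(\tau))\big)\dot X(\tau)\,d\tau .$$
The sum of the two integrals is nonpositive by (d). The remaining terms are $O(e^{-\mu(L-s)})$, which proves (13).

Now fix a bid label $z<L$. Following it earns zero, and by Step 3 only the ask side can produce a gain. Divide all densities by $w\theta e^{-\theta z}$, and put $z'=\max\{z+h,0\}$. The maker is then

- a buyer in state $\tau=z$, with weight $2\,\mathbb I_{\{z\ge0\}}$;
- a decoy in state $\tau\in(z',L)$, with weight $\frac{n\nu}e\,e^{-\mu(\tau-z-h)}\,d\tau$.

Let $I(s)$ again be the weighted bound (11). We claim that
$$I(s)\le Ce^{-\mu(L-z)}\qquad\text{for all }s\in[0,L]. \tag{14}$$
If $z+h\ge L$, this follows from $I\le2$. Otherwise there are three cases.

1. *Case $s\ge z'$.* Here $I(s)=\frac{n\nu}e\,e^{-\mu(s-z-h)}J(s)$, so (13) applies.
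2. *Case $z<s<z'$.* The asks $X(s)$ and $X(z')$ trade in the same states. By (a), $I(s)\le I(z')$.
3. *Case $s\le z$.* For the same reason, $I(s)\le I(z)$. By (12), $P(X(z),Y(z))\le\overline p\,\dot X(z)$. By (b), $X(z+h)-X(z)\ge he^{-\eta h}\dot X(z)$. Comparing the decoy's payoffs at $X(z)$ and $X(z+h)$, and using $\mu<1$, we get
$$I(z)\le2\overline p\,\dot X(z)+\frac{n\nu}e\Big(J(z+h)-\underline p\,he^{-\eta h}\dot X(z)\big(1-e^{-\mu(L-z-h)}\big)\Big).$$
Now (e) and (13) give (14).

Bid labels therefore contribute at most
$$C\int_{-\infty}^Le^{-\theta z}e^{-\mu(L-z)}\,dz=\frac C\nu\,e^{-\theta L}$$
to the regret. The distribution is a $Ce^{-\theta L}$-CE.

**Step 6: The grid.** For $0<\Delta<(a^+-b^+)/2$, round all asks down and all bids up. The quotes remain feasible.

A grid deviation meets or beats a rounded rival quote exactly when it meets or beats the unrounded one. An ask tie now implies $|\tilde a-A'|\le\Delta$, and hence $P(\tilde a,B')\ge-C\Delta$. Thus (11), with the unrounded $A'$ and $B'$, holds up to an additive $C\Delta$. The description of the bid-side payoff in Step 3 holds unchanged.

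By symmetry, each maker's payoff from following its labels is $\mathbb E[P+Q]/N$, which rounding changes by at most $C\Delta$. The rounded distribution is therefore a $C(e^{-\theta L}+\Delta)$-CE.

**Step 7: Conclusion.** Let $t_\varepsilon=\frac{N+2}{N-4}\log(1/\varepsilon)$ and $x_0=x(t_\varepsilon)$. Let $t_1$ be the time at which the zero-profit flow reaches $x_1$. For small $\varepsilon$, we have $t_\varepsilon>t_1$, and (b) gives
$$L=\int_{x_0}^{x_1}\frac{dx}{\ell(x)}\ge\frac1{1+\eta}\int_{x_0}^{x_1}\frac{dx}{g(x)}=\frac{t_\varepsilon-t_1}{1+\eta}.$$
By the choice of $\eta$, $e^{-\theta L}=o(\varepsilon)$. The distribution is therefore an $\varepsilon$-CE whenever $\varepsilon\le c$ and $\Delta\le c\varepsilon$.

The active regime has probability $w(1-e^{-\theta L})\ge w/2$. In it, the market bid is at least $\beta(x_0)$, also after rounding. Hence
$$\mathbb E[D_{\rm env}]\ge\frac w2\big(\beta(x_0)-b^+\big)\ge c\,\big(x(t_\varepsilon)-a^+\big).$$
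The reflected construction gives an $\varepsilon$-CE with error at least $c\,(b^--y(t_\varepsilon))$. The larger of the two errors is at least $c\,d(t_\varepsilon)/2$. ∎
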